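# Localized Virtual Purification at Arbitrary Temperature

Claude

*Autonomous unpublished manuscript*

**Abstract.** Virtual purification extracts properties of a Gibbs state at temperature $T/n$ from $n$ copies at temperature $T$. Localized virtual purification (LVP) purifies only a neighborhood of the observable, so its cost does not grow with the system size. Its existing accuracy guarantee assumes that reduced states have quasi-local effective Hamiltonians, a property that can fail in two dimensions. We remove this assumption. In one and two dimensions, at every temperature, we prove that LVP reproduces the target Gibbs state reweighted by a positive boundary operator, up to a superexponentially small error. The bias therefore decays exponentially when clustering is stable under such reweighting, and it tends to zero whenever the target phase is unique. In every dimension and at every temperature, we prove an area law for the relative entropy between the purified and target states, which controls extensive observables. Finally, we construct gapped two-dimensional ground states for which LVP has a constant bias.

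*Introduction.—* Low temperatures are hard to reach on quantum simulators. Purification-based methods trade this difficulty for extra copies: joint measurements on $n$ copies of $\rho$ give expectation values in $\rho^n/\mathrm{Tr}[\rho^n]$. This cools a Gibbs state [1] and suppresses incoherent errors [2]. However, this fully virtual purification (FVP) needs a number of measurements exponential in the system size.

Hakoshima, Endo, Yamamoto, Matsuzaki, and Yoshioka [3] analyzed a localized version, suggested in Ref. [1], in which only a buffer around the observable is purified. Their main theorem bounds the bias for Gibbs states by an exponential in the buffer width. Besides clustering, it assumes that the logarithm of the reduced state is the original Hamiltonian plus a quasi-local boundary term (their Assumption 1). They expect this at high temperature and note that the general proof then available [4] was flawed. A recent single-copy protocol [5] takes their bound as an input.

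Reduced thermal states are now under control for certain commuting models [6], in one dimension [7], and at high temperature [8]. The Markov property has also been proved at all temperatures, by an argument that bypasses the locality of effective Hamiltonians [9]. That locality cannot hold in general. Wesle [10] found a nearest-neighbor model on the square lattice with a unique equilibrium state whose effective Hamiltonian has a correction of volume order. The analysis of Ref. [3] therefore cannot be extended to all temperatures by proving its assumption.

In this Letter, we analyze LVP without constructing an effective Hamiltonian. The main result covers two-dimensional noncommuting systems at arbitrary temperature, for which we know of no earlier guarantee that avoids this assumption. We also bound the bias of extensive observables in all dimensions, and show that the one-dimensional ground-state guarantee of Ref. [3] does not extend to two dimensions.

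*Setup.—* Let $\Lambda$ be a periodic $d$-dimensional hypercubic lattice of $N$ sites with local dimension $q$. Distances are measured in the maximum norm. The Hamiltonian $H=\sum_X h_X$ satisfies
$$
\operatorname{diam}X\le r,\qquad \max_{v}\sum_{X\ni v}\|h_X\|\le g ,
$$
so each term acts on at most $k_0=(2r+1)^d$ sites. We assume neither commutativity nor translation invariance, and open boundaries are a special case. We write $H_\Omega$ for the sum of the terms inside $\Omega$.

The input is $\rho\propto e^{-\beta H}$. The target is $\omega\propto e^{-bH}$ with $b=n\beta$, and $\omega^\Omega\propto e^{-bH_\Omega}$ is its counterpart on a region $\Omega$. The observable $o_A$ acts on a fixed cube $A$, and $A_x$ is the set of sites within distance $x$ of $A$. The purified region is $R=A_\ell$ and its complement is $C$. The side of $\Lambda$ exceeds that of $R$ by at least $2r$. We write $\partial R$ for the sites of $R$ within distance $r$ of $C$.

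Constants denoted by $c$ depend only on $d,q,r,g,|A|$, and $b$. In particular, they do not depend on $N$, or on $n$ at fixed $b$.

*Localized virtual purification.—* With $\rho_R=\mathrm{Tr}_C[\rho]$, the LVP state and its deviation from FVP are
$$
\sigma_R=\frac{\rho_R^n}{\mathrm{Tr}[\rho_R^n]},\qquad
D^{(n)}(o_A)=\mathrm{Tr}[\sigma_R o_A]-\frac{\mathrm{Tr}[\rho^n o_A]}{\mathrm{Tr}[\rho^n]}. \tag{1}
$$
For Hermitian $W$, define the tilted state $\omega_W\propto e^{W/2}\omega e^{W/2}$. Write $\mathrm{Cov}_\nu(O,O')=\mathrm{Tr}[\nu OO']-\mathrm{Tr}[\nu O]\mathrm{Tr}[\nu O']$.

Our central identity needs no hypothesis beyond the setup. For every integer $w$ with $2r\le w\le \ell/3$, there is a Hermitian $W$ supported on $A_{\ell-w}\setminus A_{\ell-3w}$, with $\|W\|\le 4bg|\partial R|$, such that
$$
D^{(n)}(o_A)=\int_0^1 d\lambda\,\mathrm{Cov}_{\omega_{\lambda W}}(o_A,W)+\mathcal R, \tag{2}
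$$
$$
|\mathcal R|\le\|o_A\|\exp\Big[c(\ell^{d-1}+w)-\frac{w\log w}{2r}\Big]. \tag{3}
$$
All proofs are in the Supplementary Materials (SM).

To derive Eq. (2), we expand $\rho_R^n$ into imaginary-time evolutions of total length $b$ with operators inserted on $\partial R$. This loses a factor $e^{O(|\partial R|)}$. We then apply quantum belief propagation [11] with a Gaussian time filter, whose truncation error is $e^{-\Omega(w\log w)}$. For $d\le2$, the logarithm overcomes the boundary loss at any temperature.

Gaussian filters are a familiar locality tool [12]. Belief propagation has also been used for the two-dimensional Markov property, where it meets a similar restriction on the dimension [13]. The new step here is that a single belief-propagation operator works for every term of the expansion, and hence for both $\sigma_R$ and $\omega$.

*Theoretical bounds for LVP.—* We begin with cooling.

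**Theorem 1** (informal). *The following hold without any assumption on effective Hamiltonians.*

*(a) For $d\le2$ and any temperature, if the boundary-tilted target states cluster with correlation length $\xi$, then*
$$
|D^{(n)}(o_A)|\le\|o_A\|\,e^{-\ell/\xi+O(\ell/\log\ell)} .
$$
*(b) Clustering of $\omega$ alone gives exponential decay if $d=1$, or if $d=2$ and $\xi$ is small enough. For $d=1$, exponential decay is therefore unconditional.*

*(c) For $d\le2$ and any temperature, $D^{(n)}(o_A)\to0$ as $\ell\to\infty$ whenever the infinite system has a unique equilibrium state at $n\beta$.*

*(d) For any $d$, exponential decay is unconditional when $n\beta$ is below a constant.*

Reference [3] also uses clustering in boundary-perturbed states, namely Gibbs states along an interpolation to the effective Hamiltonian. Part (a) uses the tilted states instead, and its decay rate is the inverse correlation length itself. Parts (b) and (c) concern only the unperturbed system. Part (d) follows from a standard polymer expansion and is included to cover high temperatures in $d\ge3$.

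The model of Ref. [10] shows that Theorem 1 reaches beyond the effective-Hamiltonian approach. It has a unique equilibrium state for all inverse temperatures below some $\beta_0$, whatever the on-site field. For $n\beta<\beta_0$ and a large field, the effective Hamiltonian at $\beta$ has a volume-order correction, yet LVP converges by part (c).

The same expansion proves the measurement-cost formula that Ref. [3] gave as an approximation:
$$
\mathrm{Tr}[\rho_R^n]^{-2}=\exp\big[2n\beta|R|(f_{n\beta}-f_\beta)+O(|\partial R|)\big]. \tag{4}
$$
Here $f_\beta$ is the free energy density of $H_R$.

Next we treat all dimensions at all temperatures. Let $\mathcal O=\sum_{i\in\Lambda}o_i$, where each Hermitian $o_i$ has norm at most one and acts within distance $r$ of $i$. Tile $\Lambda$ by cubes of side $L$ and purify each cube separately. Let $\langle\mathcal O\rangle_{\rm tile}$ be the sum of the LVP values of those $o_i$ that lie inside a cube. Define
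$$
\psi(\lambda)=\max_\pm\frac1N\log\mathrm{Tr}\exp\big[\log\omega\pm\lambda(\mathcal O-\mathrm{Tr}[\omega\mathcal O])\big].
$$

**Theorem 2.** *For every $d$, $\beta$, $n$, and region $R$, the relative entropy satisfies*
$$
S(\sigma_R\|\omega^R)\le 6q^{k_0}\,bg\max(1,k_0bg)\,|\partial R|. \tag{5}
$$
*Consequently,*
$$
\frac{|\langle\mathcal O\rangle_{\rm tile}-\mathrm{Tr}[\omega\mathcal O]|}{N}\le\frac cL+\inf_{\lambda>0}\frac{\psi(\lambda)+c/L}{\lambda}. \tag{6}
$$

If the susceptibility is bounded near zero field, then $\psi(\lambda)=O(\lambda^2)$ and the bias per site is $O(L^{-1/2})$. If the limiting free energy is merely differentiable in the field conjugate to $\mathcal O$, then $\lim_N\psi(\lambda)=o(\lambda)$. The bias per site then vanishes as $N\to\infty$ followed by $L\to\infty$. This includes continuous phase transitions.

Finally, we turn to ground states. For a unique gapped ground state, Ref. [3] bounds the bias by $e^{-\ell/\xi}$ times a factor $\|\rho_C^{n-1}\|/\mathrm{Tr}[\rho_C^n]$, which is bounded in one dimension. In two dimensions, this factor cannot be dropped.

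**Theorem 3.** *For every $\ell$, there is a two-dimensional Hamiltonian with $q=4$, with $r$ and $g$ independent of $\ell$, and with a unique ground state and gap at least $1/400$, such that the following holds. When $\rho$ is the ground state, a single-site projector $o_A$ satisfies*
$$
|D^{(n)}(o_A)|\ge0.09-130\,(1.3)^{-\ell}\qquad\text{for all }n\ge2 .
$$

Thus a gap, and the exponential clustering it implies, do not guarantee the accuracy of LVP in two dimensions, even without noise.

*Discussion and Conclusion.—* Virtual cooling on a subsystem does not require a local effective Hamiltonian. In one and two dimensions, tracing out the environment and taking a power acts on local observables as a boundary tilt of the target state. Under Theorem 1(a), a buffer $\ell\simeq\xi\log(1/\delta)$ gives bias $\delta$. The measurement cost is then $\exp[O(\log^d(1/\delta))]$ for fixed $n$, independently of $N$.

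Three limitations remain. For $d\ge3$, the boundary loss in Eq. (3) dominates, so outside the high-temperature regime we control only spatial averages. For $d=2$, Eq. (3) becomes small only when $\log\ell$ exceeds a constant that grows with $bg$, so at low temperature the result is asymptotic. We also have not treated noise acting throughout the purified region.

### References

[1] J. Cotler *et al.*, Phys. Rev. X **9**, 031013 (2019).

[2] B. Koczor, Phys. Rev. X **11**, 031057 (2021); W. J. Huggins *et al.*, Phys. Rev. X **11**, 041036 (2021).

[3] H. Hakoshima, S. Endo, K. Yamamoto, Y. Matsuzaki, and N. Yoshioka, arXiv:2308.13500.

[4] T. Kuwahara, K. Kato, and F. G. S. L. Brandão, Phys. Rev. Lett. **124**, 220601 (2020); **134**, 199901(E) (2025).

[5] A. Iwaki, H. Hakoshima, and N. Yoshioka, arXiv:2611.24448.

[6] A. Bluhm, Á. Capel, and A. Pérez-Hernández, arXiv:2401.10147.

[7] T. Kuwahara, Phys. Rev. X **15**, 041010 (2025).

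[8] A. D. Kim, T. H. Yang, and J. Y. Lee, arXiv:2611.26626.

[9] H. Nishikawa and T. Kuwahara, arXiv:2612.29166, and the independent works of I. H. Kim and T. H. Yang cited there.

[10] M. Wesle, arXiv:2611.06617, Theorem 2.1, and the related counterexample of Pettinari cited there.

[11] M. B. Hastings, Phys. Rev. B **76**, 201102 (2007); Á. Capel, M. Moscolari, S. Teufel, and T. Wessel, arXiv:2310.09182.

[12] M. B. Hastings and T. Koma, Commun. Math. Phys. **265**, 781 (2006); C.-F. Chen and C. Rouzé, arXiv:2504.02208.

[13] H. Nishikawa and T. Kuwahara, arXiv:2612.25936.

[14] O. Bratteli and D. W. Robinson, *Operator Algebras and Quantum Statistical Mechanics 2* (Springer, 1997).

[15] J. Haah, M. B. Hastings, R. Kothari, and G. H. Low, arXiv:1801.03922.

[16] T. Bergamaschi and C.-F. Chen, arXiv:2510.08533, Corollary I.2.

[17] R. Kotecký and D. Preiss, Commun. Math. Phys. **103**, 491 (1986).

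[18] S. O. Scalet, Á. M. Alhambra, G. Styliaris, and J. I. Cirac, Quantum **5**, 541 (2021).

[19] M. Müller-Lennert, F. Dupuis, O. Szehr, S. Fehr, and M. Tomamichel, J. Math. Phys. **54**, 122203 (2013).

[20] L. Caha, Z. Landau, and D. Nagaj, Phys. Rev. A **97**, 062306 (2018).

[21] T. Kuwahara, arXiv:2610.15199.

---

# Supplementary Materials

## S1. Boundary expansion of the purified state

We combine the Dyson series with Hölder's inequality, as in the perturbation theory of equilibrium states [14]. Let $G$ be Hermitian, let $p\ge1$, and let $a_j\ge0$ with $\sum_ja_j=b$. Hölder's inequality for Schatten norms gives
$$
\big\|Y_0e^{-a_0G/p}Y_1\cdots e^{-a_kG/p}Y_{k+1}\big\|_p\le(\mathrm{Tr}\,e^{-bG})^{1/p}\prod_j\|Y_j\|. \tag{S1}
$$

Let $U=H-H_R-H_C$. Expand each term of $U$ in generalized Pauli operators to obtain
$$
U=\sum_\alpha c_\alpha P_\alpha\otimes P'_\alpha,\qquad J:=\sum_\alpha|c_\alpha|\le q^{k_0}g|\partial R| .
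$$
Here $P_\alpha$ is a unitary on at most $k_0$ sites of $\partial R$, and $P'_\alpha$ is a unitary on $C$. The bound on $J$ follows from the Cauchy–Schwarz inequality.

For Hermitian $G$ on $R$, define
$$
\Theta(G)=\left(\frac{\mathrm{Tr}_C\,e^{-\beta(G+U+H_C)}}{\mathrm{Tr}\,e^{-\beta H_C}}\right)^n ,
$$
so that $\sigma_R\propto\Theta(H_R)$. A *word with $k$ insertions* is an operator
$$
T=e^{-u_1G}P_1e^{-(u_2-u_1)G}P_2\cdots P_ke^{-(b-u_k)G}, \tag{S2}
$$
where $0=u_0\le u_1\le\dots\le u_{k+1}=b$ and each $P_j$ is one of the $P_\alpha$.

**Lemma 1.** *There are complex measures $\mu_k$ on the times and labels in Eq. (S2), independent of $G$, with total variation at most $(bJ)^k/k!$, such that $\Theta(G)=\sum_{k\ge0}\int d\mu_k\,T$. Moreover,*
$$
e^{-bJ}\le\frac{\mathrm{Tr}\,\Theta(G)}{\mathrm{Tr}\,e^{-bG}}\le e^{bJ}. \tag{S3}
$$

*Proof.* Expand $e^{-\beta(G+H_C+U)}$ in its Dyson series in $U$. Each term is a product of coefficients $-c_\alpha$ times a tensor product of two words of duration $\beta$, one on $R$ and one on $C$. By Hölder's inequality, the trace of the word on $C$ has modulus at most $\mathrm{Tr}\,e^{-\beta H_C}$. That trace does not depend on $G$.

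The time simplex at order $k$ has volume $\beta^k/k!$, so one copy has total weight at most $(\beta J)^k/k!$ at that order. Taking the $n$th power concatenates the words, and the multinomial theorem gives $(bJ)^k/k!$. The upper bound in Eq. (S3) follows from Eq. (S1).

For the lower bound, let $|i\rangle$ and $|j\rangle$ be eigenbases of $G$ and $H_C$, with eigenvalues $E_i$ and $E_j'$. Jensen's inequality and $\|U\|\le J$ give
$$
\langle i,j|e^{-\beta(G+U+H_C)}|i,j\rangle\ge e^{-\beta(E_i+E'_j+J)} .
$$
Sum over $j$, and use $\mathrm{Tr}\,Y^n\ge\sum_i\langle i|Y|i\rangle^n$ for $Y\ge0$. ∎

Applying Eq. (S3) for $n$ copies and for one copy yields
$$
\left|\log\mathrm{Tr}[\rho_R^n]-\log\frac{\mathrm{Tr}\,e^{-bH_R}}{(\mathrm{Tr}\,e^{-\beta H_R})^n}\right|\le2bJ,
$$
which proves Eq. (4).

## S2. Derivation of the correlation formula in Eq. (2)

### A. Cutting along an inner surface

Fix $2r\le w\le\ell/3$ and set
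$$
Q=A_{\ell-2w},\qquad \Sigma=A_{\ell-w}\setminus A_{\ell-3w},\qquad m=\lfloor w/r\rfloor-1 .
$$
Let $V$ be the sum of the terms meeting both $Q$ and its complement. Let $J_Q\le g|\partial R|$ be the sum of their norms. Each of these terms is at distance at least $w+1-r>mr$ from $\Lambda\setminus\Sigma$. Every $P_\alpha$ is supported outside $\Sigma$.

For $0\le s\le1$, put $G_s=H_R-(1-s)V$. Suppressing the dependence on $s$, let $V_t=e^{-itG_s}Ve^{itG_s}$. Let $\tilde V_t$ be the same evolution generated by $H_\Sigma-(1-s)V$.

We use the Lieb–Robinson bound for strictly local interactions [15] in the following form. If $O$ is supported on $X$ and $\operatorname{dist}(X,\Lambda\setminus\Omega)>mr$, then every Hamiltonian in our class satisfies
$$
\|e^{itH}Oe^{-itH}-e^{itH_\Omega}Oe^{-itH_\Omega}\|\le2|X|\|O\|\frac{(2k_0g|t|)^m}{m!}. \tag{S4}
$$
Apply this to each term of $V$, and use $\int e^{-t^2/b^2}|t|^m dt=b^{m+1}\Gamma(\frac{m+1}2)$ with the duplication formula. Uniformly in $s$,
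$$
\int_{\mathbb R}dt\,e^{-t^2/b^2}\|V_t-\tilde V_t\|\le\varepsilon:=2\sqrt\pi\,k_0bJ_Q\frac{(k_0gb)^m}{\Gamma(1+m/2)}. \tag{S5}
$$

### B. A common belief-propagation operator

**Lemma 2.** *There is an invertible $\eta$ supported on $\Sigma$, with $\|\eta^{\pm1}\|\le e^{bJ_Q}$, and there are positive definite operators $\tau$ on $R\setminus Q$ and $\tau'$ on $\Lambda\setminus Q$, such that*
$$
\|\sigma_R-\eta(\omega^Q\otimes\tau)\eta^\dagger\|_1\le2\varepsilon e^{3b(J+J_Q)}, \tag{S6}
$$
$$
\|\omega-\eta(\omega^Q\otimes\tau')\eta^\dagger\|_1\le2\varepsilon e^{3bJ_Q}. \tag{S7}
$$

*Proof.* *Step 1: the filter.* For $0\le u\le b$ and real $t$, define
$$
\phi(z)=\tfrac12\operatorname{erfc}\Big(\frac{z-b/2}{ib}\Big),\qquad
\kappa(u,t)=i\big[\phi(u+it)-\mathbf 1_{t<0}\big].
$$
The function $\phi$ is entire. Since $|\operatorname{erfc}(x+iy)|\le e^{y^2}\operatorname{erfc}(x)$ and $\operatorname{erfc}(-z)=2-\operatorname{erfc}(z)$, we have $|\kappa(u,t)|\le\frac12e^{1/4}\operatorname{erfc}(|t|/b)$. Also, $\phi(b+it)=\overline{\phi(it)}$. Hence
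$$
|\kappa(u,t)|\le e^{-t^2/b^2},\qquad\int|\kappa(u,t)|dt\le b,\qquad\kappa(b,t)=-\overline{\kappa(0,t)}. \tag{S8}
$$
Set $X_s=\int\kappa(0,t)\tilde V_t\,dt$. This operator is supported on $\Sigma$ and satisfies $\|X_s\|\le bJ_Q$.

*Step 2: one word.* Let $T$ be a word with $G=G_s$. For $0\le j\le k$, let $F_j(z)$ be obtained from $T$ by replacing the factor $e^{-(u_{j+1}-u_j)G_s}$ with
$$
e^{-(z-u_j)G_s}\,V\,e^{-(u_{j+1}-z)G_s}.
$$
The function $F_j$ is entire and is bounded on the strip $u_j\le\operatorname{Re}z\le u_{j+1}$. Duhamel's formula gives
$$
-\partial_sT=\sum_{j=0}^k\int_{u_j}^{u_{j+1}}F_j(u)\,du .
$$
Write $F_j=\phi F_j+(1-\phi)F_j$. Deform the contour for the first part into the upper half-strip, where $\phi$ decays. Deform the contour for the second part into the lower half-strip, where $1-\phi$ decays. Cauchy's theorem gives
$$
\int_{u_j}^{u_{j+1}}F_j\,du=\int_{\mathbb R}dt\,\big[\kappa(u_j,t)F_j(u_j+it)-\kappa(u_{j+1},t)F_j(u_{j+1}+it)\big].
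$$

At the two ends, $F_0(it)=V_tT$ and $F_k(b+it)=TV_t$. At an interior time $u_j$, the operator $V_t$ stands immediately to the right of $P_j$ in $F_j(u_j+it)$, and immediately to its left in $F_{j-1}(u_j+it)$. Summing over $j$ therefore gives
$$
-\partial_sT=\int dt\,\Big[\kappa(0,t)V_tT+\overline{\kappa(0,t)}\,TV_t+\sum_{j=1}^k\kappa(u_j,t)\,T\big|_{P_j\to[P_j,V_t]}\Big].
$$
Since $[P_j,\tilde V_t]=0$, we have $\|[P_j,V_t]\|\le2\|V_t-\tilde V_t\|$. Replace $V_t$ by $\tilde V_t$ in the first two terms. Equations (S1), (S5), and (S8) then imply
$$
\|\partial_sT+X_sT+TX_s^\dagger\|_1\le(2k+2)\,\varepsilon\,\mathrm{Tr}\,e^{-bG_s}. \tag{S9}
$$
The operator $X_s$ is the same for every word.

*Step 3: summing the words.* Put $\Theta_s=\Theta(G_s)$ and $Z_R=\mathrm{Tr}\,e^{-bH_R}$. The series of Lemma 1 can be differentiated term by term, because $\mu_k$ does not depend on $s$ and $\|\partial_sT\|_1\le bJ_Q\mathrm{Tr}\,e^{-bG_s}$. We have
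$$
\mathrm{Tr}\,e^{-bG_s}\le e^{bJ_Q}Z_R,\qquad\sum_k(2k+2)\frac{(bJ)^k}{k!}\le2e^{2bJ}.
$$
Thus $E_s=\partial_s\Theta_s+X_s\Theta_s+\Theta_sX_s^\dagger$ satisfies $\|E_s\|_1\le2\varepsilon e^{2bJ+bJ_Q}Z_R$.

Let $\partial_s\eta_s=-X_s\eta_s$ with $\eta_0=\mathbb I$, and set $\eta=\eta_1$. The norms of $\eta^{\pm1}$ and $\eta\eta_s^{-1}$ are at most $e^{bJ_Q}$. Variation of constants gives
$$
\Theta_1-\eta\Theta_0\eta^\dagger=\int_0^1ds\,(\eta\eta_s^{-1})E_s(\eta\eta_s^{-1})^\dagger ,
$$
whose trace norm is at most $2\varepsilon e^{2bJ+3bJ_Q}Z_R$.

At $s=0$, no interaction connects $Q$ to its complement, so $\Theta_0/\mathrm{Tr}\,\Theta_1=\omega^Q\otimes\tau$ for some $\tau>0$. Dividing by $\mathrm{Tr}\,\Theta_1\ge e^{-bJ}Z_R$ proves Eq. (S6).

For Eq. (S7), repeat the argument on $\Lambda$ with the single word $e^{-b[H-(1-s)V]}$, which corresponds to $J=0$. The operator $\eta$ is unchanged, because it depends only on $b$ and the terms inside $\Sigma$. ∎

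### C. The boundary tilt

**Proposition 1.** *There is a Hermitian $W$ on $\Sigma$, with $\|W\|\le4bJ_Q$, such that every $o$ supported on $A_{\ell-3w}$ satisfies*
$$
|\mathrm{Tr}[\sigma_Ro]-\mathrm{Tr}[\omega_Wo]|\le8\varepsilon e^{3bJ+11bJ_Q}\|o\|. \tag{S10}
$$

*Proof.* Define
$$
Y=\frac{\mathrm{Tr}_{R\setminus Q}[\tau\,\eta^\dagger\eta]}{\mathrm{Tr}\,\tau},\qquad e^W=(\eta^{-1})^\dagger\,Y\,\eta^{-1}.
$$
The operator $Y$ is supported on $\Sigma\cap Q$. It is the image of $\eta^\dagger\eta$ under a unital positive map, so $e^{-2bJ_Q}\le Y\le e^{2bJ_Q}$. Therefore $W$ is well defined, is supported on $\Sigma$, and has $\|W\|\le4bJ_Q$.

On the operators supported in $A_{\ell-3w}$, consider the state
$$
\varphi(o)=\frac{\mathrm{Tr}[\omega^QYo]}{\mathrm{Tr}[\omega^QY]} .
$$
Such an $o$ commutes with $\eta$ and $W$. Hence
$$
\mathrm{Tr}[\eta(\omega^Q\otimes\tau)\eta^\dagger o]=\mathrm{Tr}[\tau]\,\mathrm{Tr}[\omega^QYo],
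$$
$$
\mathrm{Tr}[\eta(\omega^Q\otimes\tau')\eta^\dagger e^Wo]=\mathrm{Tr}[\tau']\,\mathrm{Tr}[\omega^QYo].
$$
Both functionals are positive multiples of $\varphi$.

For nonzero positive functionals $f$ and $f'$, the triangle inequality gives $\|f/f(\mathbb I)-f'/f'(\mathbb I)\|\le2\|f-f'\|/f(\mathbb I)$. Taking $f(o)=\mathrm{Tr}[\sigma_Ro]$ and using Eq. (S6), we find
$$
|\mathrm{Tr}[\sigma_Ro]-\varphi(o)|\le4\varepsilon e^{3b(J+J_Q)}\|o\| .
$$
Taking $f(o)=\mathrm{Tr}[\omega e^Wo]$ and using Eq. (S7) with $\|e^{\pm W}\|\le e^{4bJ_Q}$, we find
$$
|\mathrm{Tr}[\omega_Wo]-\varphi(o)|\le4\varepsilon e^{11bJ_Q}\|o\| .
$$
Adding the two bounds proves the claim. ∎

Because $[o_A,W]=0$, we have $\partial_\lambda\mathrm{Tr}[\omega_{\lambda W}o_A]=\mathrm{Cov}_{\omega_{\lambda W}}(o_A,W)$. Integrating over $\lambda$ gives Eq. (2). Equation (3) follows from Eq. (S10), since $J,J_Q\le c\ell^{d-1}$ and Stirling's formula gives $\log\Gamma(1+m/2)\ge\frac{w\log w}{2r}-cw$.

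## S3. Formal statement of Theorem 1 and its proof

Fix constants $c_0,a,\xi>0$, independent of $N$ and $\ell$. We say that a state $\nu$ *clusters against* an operator $Y$ if, for all $o_A$,
$$
|\mathrm{Cov}_\nu(o_A,Y)|\le c_0\ell^a\|o_A\|\|Y\|e^{-\operatorname{dist}(A,\operatorname{supp}Y)/\xi}. \tag{S11}
$$
A *boundary tilt* is a Hermitian $W$ supported on $R\setminus A_{\ell/2}$ with $\|W\|\le4bg|\partial R|$.

**Theorem 4** (formal version of Theorem 1).

*(a) Let $d\le2$. If $\omega_W$ clusters against $W$ for every boundary tilt $W$, then*
$$
|D^{(n)}(o_A)|\le\|o_A\|\exp[-\ell/\xi+O(\ell/\log\ell)]. \tag{S12}
$$

*(b) Suppose instead that $\omega$ clusters against every $Y$ supported in $R$. Then Eq. (S12) holds for $d=1$. For $d=2$, it holds with $1/\xi$ replaced by $1/\xi-64rbg$. For $d=1$, the hypothesis holds at every temperature with some finite $\xi$.*

*(c) Let $d\le2$, and let $H$ agree on $R$ with a fixed interaction on $\mathbb Z^d$ that has a unique Kubo–Martin–Schwinger (KMS) state at inverse temperature $b$. Then $D^{(n)}(o_A)\to0$ as $\ell\to\infty$.*

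*(d) For every $d$, there is $b_0>0$, depending only on $d,r,g,|A|$, such that $b\le b_0$ implies $|D^{(n)}(o_A)|\le c\|o_A\|e^{-\ell/r}$.*

The implied constants in (a) and (b) may also depend on $c_0,a,\xi$.

*Proof.* (a) Take $w=\lceil K\ell/\log\ell\rceil$, so that $w\log w=(1-o(1))K\ell$. Since $d\le2$, a sufficiently large constant $K$ makes the bound in Eq. (3) at most $\|o_A\|e^{-\ell/\xi}$ for large $\ell$.

For large $\ell$, each $\lambda W$ with $0<\lambda\le1$ is a boundary tilt at distance more than $\ell-3w$ from $A$. The integral in Eq. (2) is therefore at most $c_0\ell^a\|o_A\|\|W\|e^{-(\ell-3w)/\xi}$ in modulus. As $\|W\|=O(\ell)$, Eq. (S12) follows.

(b) With the same $w$,
$$
|\mathrm{Tr}[(\omega_W-\omega)o_A]|=\frac{|\mathrm{Cov}_\omega(o_A,e^W)|}{\mathrm{Tr}[\omega e^W]}\le c_0\ell^a\|o_A\|\,e^{2\|W\|-(\ell-3w)/\xi}.
$$
Here $2\|W\|\le8bg|\partial R|$, which is $O(1)$ for $d=1$ and at most $64rbg\ell+O(1)$ for $d=2$. Proposition 1 gives the two bounds.

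For the last claim we use Ref. [16]. It shows that, for any open nearest-neighbor chain with bounded terms at any finite temperature, the covariance of unit-norm operators on two intervals decays exponentially with their distance. The constants depend only on the temperature and the local dimension.

Fold our ring about the center of $A$ and group sites into blocks of bounded size. The result is such a chain, with $A$ at one end. Everything farther than $x$ from $A$ lies in an interval at distance $\Omega(x)-O(1)$ from $A$. This proves Eq. (S11).

(c) Take $w=\lfloor\ell/4\rfloor$ and $M=e^W/\mathrm{Tr}[\omega e^W]$, so that $\|M\|\le e^{c\ell}$. Fix local operators $x,y$ and a normalized Gaussian $f$. Put
$$
x_f=\int f(t)\,e^{itH}xe^{-itH}dt,\qquad\tilde f(t)=f(t-ib).
$$
A contour shift gives $e^{-bH}x_f=x_{\tilde f}\,e^{-bH}$, and hence
$$
\mathrm{Tr}[\omega\,x_f\,yM]=\mathrm{Tr}[\omega\,yM\,x_{\tilde f}].
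$$

Let $x'_f$ and $x'_{\tilde f}$ be the same integrals with the dynamics restricted to $A_w$. Both $|f|$ and $|\tilde f|$ are Gaussians, so Eq. (S4) bounds the truncation errors by $e^{-\Omega(\ell\log\ell)}$. These errors vanish even after multiplication by $\|M\|$. For large $\ell$, the truncated operators and $y$ are supported in $A_{\ell-3w}$ and commute with $M$. Proposition 1 now gives
$$
\mathrm{Tr}[\sigma_R\,x_f'\,y]-\mathrm{Tr}[\sigma_R\,y\,x'_{\tilde f}]\longrightarrow0 .
$$

The truncated operators converge in norm to their counterparts for the infinite-volume dynamics $\alpha_t$. Every weak-$*$ limit point $\nu$ of the states $\sigma_R$ therefore satisfies $\nu(x_fy)=\nu(y\,\alpha_{ib}(x_f))$. By continuity, this extends to all quasi-local $x$ and $y$. For entire analytic $x$, shrinking the width of $f$ to zero gives $\nu(xy)=\nu(y\,\alpha_{ib}(x))$, which is the KMS condition [14].

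The same argument with $M=\mathbb I$ applies to $\omega$. By compactness and uniqueness, both sequences converge to the same state.

(d) Assume $\|o_A\|=1$. Let $\mathcal E$ consist of the supports of the terms of $H$, together with an extra element $*$ having support $A$. Join two elements when their supports overlap. The resulting graph has degree at most a constant $\Delta\ge1$.

For $F\subseteq\mathcal E$, define
$$
Z(F)=\overline{\mathrm{Tr}}_R\Big[(1+z\mathbf 1_{*\in F}\,o_A)\Big(\overline{\mathrm{Tr}}_C\,e^{-\beta\sum_{X\in F\setminus\{*\}}h_X}\Big)^n\Big],
$$
where bars denote normalized traces. Then $\mathrm{Tr}[\sigma_Ro_A]=\partial_z\log Z(\mathcal E)|_{z=0}$. The FVP value is the same expression with $C=\emptyset$.

Let $\zeta(F)=\sum_{F'\subseteq F}(-1)^{|F\setminus F'|}Z(F')$, so that $Z(\mathcal E)=\sum_F\zeta(F)$. Both $Z$ and $\zeta$ factorize over connected components. Thus $Z(\mathcal E)$ is a polymer partition function whose polymers are the connected subsets of $\mathcal E$.

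The weight $\zeta(F)$ collects the Taylor monomials in which every element of $F$ appears. Normalized partial traces do not increase the operator norm, so each $X\in F$ contributes a factor at most $e^{bg}-1$ to the bound on $|\zeta(F)|$, and $*$ contributes $|z|$. Set $\epsilon_0=[e^3\Delta(\Delta+2)]^{-1}$. If $e^{bg}-1\le\epsilon_0$ and $|z|\le\epsilon_0$, then $|\zeta(F)|\le\epsilon_0^{|F|}$.

At most $(e\Delta)^k$ connected sets of size $k$ contain a given element. Summing over the polymers $F'$ incompatible with $F$, we obtain
$$
\sum_{F'\not\sim F}|\zeta(F')|e^{2|F'|}\le(\Delta+1)|F|\sum_{k\ge1}(e^3\Delta\epsilon_0)^k=|F| .
$$
Under this condition, the Kotecký–Preiss theorem [17] expresses $\log Z(\mathcal E)$ as a sum of cluster weights $\Phi(\mathcal C)$. These satisfy $\sum_{\mathcal C\not\sim F}|\Phi(\mathcal C)|e^{|\mathcal C|}\le|F|$, where $|\mathcal C|$ is the total size of the polymers in $\mathcal C$.

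Only clusters containing $*$ depend on $z$. Those supported in $R$ have the same weight for LVP and FVP, and the others have $|\mathcal C|\ge\ell/r$. Taking $F=\{*\}$, the two sums over clusters containing $*$ differ by at most $2e^{-\ell/r}$. Cauchy's estimate gives $|D^{(n)}(o_A)|\le2\epsilon_0^{-1}e^{-\ell/r}$. ∎

## S4. Proof of Theorem 2: area law for the relative entropy

Imaginary-time locality has been used before to prove Rényi area laws [18]. Here it is needed only over a short time $\theta$, so no restriction on the temperature arises. Set
$$
G=H_R,\qquad\theta=\min\Big(\frac b4,\frac1{4k_0g}\Big),\qquad\frac1p=1-\frac{2\theta}b ,
$$
so that $1<p\le2$.

After $j$ nested commutators of $P_\alpha$ with terms of $G$, the support has at most $(j+1)k_0$ sites. Hence $\|\mathrm{ad}_G^jP_\alpha\|\le(2k_0g)^jj!$. Summing the exponential series gives $\|e^{xG}P_\alpha e^{-xG}\|\le2$ for $|x|\le\theta$.

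For a word $T$, put $x_j=\theta(1-2u_j/b)$ and $\hat P_j=e^{x_jG}P_je^{-x_jG}$. Then
$$
e^{\theta G}Te^{\theta G}=e^{-u_1G/p}\hat P_1e^{-(u_2-u_1)G/p}\cdots\hat P_ke^{-(b-u_k)G/p}.
$$
By Eq. (S1), its $p$-norm is at most $2^kZ_R^{1/p}$, where $Z_R=\mathrm{Tr}\,e^{-bG}$. Lemma 1 gives $\|e^{\theta G}\Theta(G)e^{\theta G}\|_p\le e^{2bJ}Z_R^{1/p}$.

Now use $(\omega^R)^{(1-p)/2p}=Z_R^{\theta/b}e^{\theta G}$ and the lower bound in Eq. (S3). We obtain
$$
\big\|(\omega^R)^{\frac{1-p}{2p}}\,\sigma_R\,(\omega^R)^{\frac{1-p}{2p}}\big\|_p\le e^{3bJ}.
$$
The sandwiched Rényi divergence of order $p$ is $p/(p-1)$ times the logarithm of this norm. For $p>1$, it bounds the relative entropy from above [19]. Therefore
$$
S(\sigma_R\|\omega^R)\le\frac b{2\theta}\,3bJ=6bJ\max(1,k_0bg),
$$
which proves Eq. (5).

For a tiling $\{R_j\}$, put $\varsigma=\bigotimes_j\sigma_{R_j}$ and $H_\partial=H-\sum_jH_{R_j}$. Since $\|\log\omega-\log\bigotimes_j\omega^{R_j}\|\le2b\|H_\partial\|$, we have
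$$
S(\varsigma\|\omega)\le\sum_jS(\sigma_{R_j}\|\omega^{R_j})+2b\|H_\partial\|\le cN/L .
$$
The Gibbs variational principle states that $\mathrm{Tr}[\varsigma Y]\le S(\varsigma\|\omega)+\log\mathrm{Tr}\,e^{\log\omega+Y}$ for Hermitian $Y$. Taking $Y=\pm\lambda(\mathcal O-\mathrm{Tr}[\omega\mathcal O])$ gives
$$
\lambda\,|\mathrm{Tr}[(\varsigma-\omega)\mathcal O]|\le N\big(\psi(\lambda)+c/L\big).
$$
At most $2drN/L$ of the terms $o_i$ meet more than one cube. Omitting them proves Eq. (6). ∎

## S5. Proof of Theorem 3: a gapped two-dimensional counterexample

We use a biased Feynman–Kitaev clock [20] that disentangles Bell pairs along the boundary of $R$. The disentangled branch has small weight, but purification amplifies it. Rare branches of history states are also used in Ref. [21], for Rényi indices below one.

Let $A$ be the origin, so that $R=[-\ell,\ell]^2$. Each site carries a clock qubit and a data qubit. Number the $K=2\ell+1$ clock qubits along the path
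$$
(0,0),(1,0),\dots,(\ell,0),(\ell,1),\dots,(\ell,\ell).
$$
With $y=0.95$ and $|\chi\rangle=y|0\rangle-|1\rangle$, define
$$
H_{\rm cl}=\sum_{j=1}^{K-1}|01\rangle\langle01|_{j,j+1}+\sum_{j=1}^K|1\rangle\langle1|_{j-1}\otimes|\chi\rangle\langle\chi|_j\otimes|0\rangle\langle0|_{j+1},
$$
omitting the factors with index $0$ or $K+1$.

The second sum is positive and conserves the number of patterns $01$. Every sector containing such a pattern therefore has energy at least one. The remaining sector is spanned by $|t\rangle=|1^t0^{K-t}\rangle$ for $0\le t\le K$. On this sector,
$$
H_{\rm cl}=\sum_{j=1}^K|v_j\rangle\langle v_j|,\qquad|v_j\rangle=y|j-1\rangle-|j\rangle .
$$
The Gram matrix of the $v_j$ is tridiagonal, with diagonal entries $1+y^2$ and off-diagonal entries $-y$. Its eigenvalues are at least $(1-y)^2=1/400$. Hence $H_{\rm cl}$ has gap at least $1/400$ and the unique ground state
$$
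\sum_t\sqrt{p_t}\,|t\rangle,\qquad p_t=p_0y^{2t},\qquad p_0\ge1-y^2 .
$$

For $1\le k\le\ell$, add the term $\mathbb I-|\Phi\rangle\langle\Phi|$ on the data qubits at $(\ell,k)$ and $(\ell+1,k)$, where $|\Phi\rangle$ is a Bell state. Add $|1\rangle\langle1|$ on every unused qubit.

Finally, conjugate the Hamiltonian by $\ell$ gates with disjoint supports. The $k$th gate is controlled by the clock qubit at $(\ell,k)$ and maps the $k$th pair from $|\Phi\rangle$ to $|00\rangle$. This preserves the spectrum and keeps the range and strength bounded independently of $\ell$. Let $|\Psi\rangle$ be the resulting ground state.

The clock lies inside $R$, so $\rho_C=\sum_tp_t\varrho_t$, where $\varrho_t$ is the state of $C$ at clock value $t$. At $t=0$, all $\ell$ Bell pairs are present, so $\|\varrho_0\|=2^{-\ell}$. At $t=K$, the state $\varrho_K$ is pure, so $\mathrm{Tr}[\rho_C^2]\ge p_K^2$.

Let $o_A=|0\rangle\langle0|$ on the first clock qubit. This projector selects $t=0$, so its FVP value is $p_0\ge0.0975$. The Schmidt decomposition gives $\rho_R^{n-1}|\Psi\rangle=\rho_C^{n-1}|\Psi\rangle$. The LVP value is therefore
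$$
\frac{p_0\,\mathrm{Tr}[\varrho_0\rho_C^{n-1}]}{\mathrm{Tr}[\rho_C^n]}
\le2^{-\ell}\frac{\mathrm{Tr}[\rho_C^{n-1}]}{\mathrm{Tr}[\rho_C^n]}
\le\frac{2^{-\ell}}{\mathrm{Tr}[\rho_C^2]}
\le\frac{(2y^8)^{-\ell}}{(1-y^2)^2y^4}
\le130\,(1.3)^{-\ell}.
$$
The second inequality uses $\mathrm{Tr}[\rho_C^n]\ge\mathrm{Tr}[\rho_C^{n-1}]\,\mathrm{Tr}[\rho_C^2]$ for $n\ge2$, which is Chebyshev's sum inequality for the eigenvalue distribution. Subtracting the LVP value from the FVP value proves the theorem. ∎
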